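# Higher integrability for degenerate parabolic double phase systems beyond the interpolative gap bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Oh proved gradient higher integrability for degenerate parabolic double phase equations when $q-p\le s\alpha/(n+s)$ and $u\in C(0,T;L^s)$, and when $q-p\le\alpha$ and $u$ is bounded. We enlarge both ranges, for general systems and in the natural energy class. With no additional assumption on the solution, higher integrability holds if $q-p<\min\{\alpha,2(p+\alpha)/n\}$ or if $q-p\le\alpha p/(n+2)$. For $n\le6$ the first condition is just $q<p+\alpha$. For $p>n+2$ the second exceeds the range known for bounded solutions. For time-independent coefficients we reach the elliptic range $q/p<1+\alpha/n$. Counterexamples show that the number $\alpha$ is optimal for $p\le n$, and that $2(p+\alpha)/n$ cannot be replaced by anything larger than $2(p+\alpha)/(n-1)$.

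## 1. Introduction

Let $n\ge2$, $N\ge1$, $2\le p<q$ and $0<\alpha\le1$. Put $H(z,\sigma)=\sigma^p+a(z)\sigma^q$. We consider maps $u:\Omega_T=\Omega\times(0,T)\to\mathbb R^N$ solving
$$\partial_tu=\operatorname{div}\mathcal A(z,Du),\tag{1.1}$$
where $\mathcal A$ is a Carathéodory field with
$$\mathcal A(z,\xi):\xi\ge\nu H(z,|\xi|),\qquad|\mathcal A(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1}).$$
For some $\ell\in(0,2]$ we assume
$$0\le a\le K,\qquad|a(x,t)-a(x',t')|\le K(|x-x'|^\alpha+|t-t'|^{\alpha/\ell}).\tag{1.2}$$
The case $\ell=2$ is the usual class $C^{\alpha,\alpha/2}$, and it contains all the other cases. A time-independent $a\in C^\alpha$ satisfies (1.2) for every $\ell$.

A *weak solution* is a distributional solution $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc})\cap L^1_{\rm loc}(0,T;W^{1,1}_{\rm loc})$ with
$$G:=H(\cdot,|Du|)\in L^1_{\rm loc}(\Omega_T).$$
We do not assume $Du\in L^q$. We write $Q_r=Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$, and $(f)_S$ is the mean of $f$ over $S$. Suprema in time are essential suprema.

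### Previous results

Local higher integrability of $G$ is known in the following cases, all with $\ell=2$.

1. Systems with $q-p\le2\alpha/(n+2)$. This is due to Kim, Kinnunen and Moring [KKM]; see [KKS, HO] for the natural energy class.
2. Equations with $u\in C(0,T;L^s)$ and $q-p\le s\alpha/(n+s)$, by Kim and Oh [KO1].
3. Bounded solutions with $q-p\le\alpha$, by [KO1] for equations and by Chlebicka, Garain and Kim [CGK] for systems.
4. Equations with $u\in L^q(0,T;W^{1,q})$, $q-p\le\alpha$ and $q-p<2p/n$. This follows by combining item 3 with the local boundedness theorem of [KO2].

Gaps larger than $\alpha$ have been obtained when the solution is assumed Hölder continuous with a prescribed exponent [SS, O1], or when $a$ depends only on time [O2]. More general integrands are treated in [HO, KOS].

### New results

Throughout, $2\le s<\infty$ and $u$ is a weak solution in $L^\infty_{\rm loc}(0,T;L^s_{\rm loc})$. **For $s=2$ this is no additional assumption.** Set
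$$q_s=\max\Big\{p+\frac{s(p+\alpha)}n,\ s+\frac{s\alpha}n\Big\}.$$
The *data* are $n,N,p,q,s,\alpha,\ell,\nu,L,K$.

**Theorem 1.** *Suppose that*
$$\text{(A)}\quad q<p+\alpha\ \text{ and }\ q<q_s,\qquad\text{or}\qquad\text{(B)}\quad q<p+\frac{\alpha p}{n+\ell}.$$
*Then there are $\varepsilon,C,m>0$, depending only on the data, such that for all $Q_{4r}\Subset\Omega_T$ with $r\le1$,*
$$(G^{1+\varepsilon})_{Q_r}\le C\mathcal E^m,\qquad\mathcal E:=1+(G)_{Q_{4r}}+\sup_{|t-t_0|<16r^2}\frac1r\big(|u(\cdot,t)|^s\big)_{B_{4r}}^{1/s}.\tag{1.3}$$

**Theorem 2 (endpoints).**

*(a) If $N=1$, $q\le p+\alpha$ and $q<p+s(p+\alpha)/n$, then $u$ is locally bounded.*

*(b) Let $N\ge1$. Suppose that $q=p+\alpha p/(n+\ell)$, or that $q=p+\alpha$ and $u$ is locally bounded. Then on each compact subset of $\Omega_T$ we have $G\in L^{1+\varepsilon}$ for some $\varepsilon>0$.*

**Theorem 3 (sharpness).** *Consider the scalar model equation, $\mathcal A=|Du|^{p-2}Du+a(x)|Du|^{q-2}Du$, with time-independent coefficients satisfying (1.2) with $K=2$.*

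*(a) If $p<n$ and $q>p+\alpha$, there are a coefficient and a bounded weak solution with $Du\notin L^{p+\varepsilon}_{\rm loc}$ for every $\varepsilon>0$.*

*(b) If $p=n$ and $q>p+\alpha$, no estimate (1.3) holds.*

*(c) If $q>p+2(p+\alpha)/(n-1)$, no estimate (1.3) holds with $s=2$.*

Condition (A) strictly contains the range in item 2 for every $s$. It reduces to $q<p+\alpha$ if $s\ge p+\alpha$. It also does so for $s=2$ if $n\le2+2p/\alpha$, hence always if $n\le6$. Condition (B) goes beyond item 3 when $p>n+\ell$, and for $a=a(x)$ it becomes $q/p<1+\alpha/n$. Theorem 2 strictly extends item 4.

For systems with $\alpha=1$, two examples are:

| | known, all solutions | known, bounded solutions | here, all solutions |
|---|---|---|---|
| $n=3,\ p=2$ | $q\le2.4$ | $q\le3$ | $q<3$ (false for $q>3$) |
| $n=2,\ p=12$ | $q\le12.5$ | $q\le13$ | $q\le15$ ($q<18$ if $a=a(x)$) |

We do not settle the endpoint $q=p+\alpha$ in (A) for unbounded solutions of systems, the window between $2(p+\alpha)/n$ and $2(p+\alpha)/(n-1)$, or the optimal gap for $p>n$.

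### Method

We use the stopping time argument of Kinnunen and Lewis [KL], with the single family of intrinsic cylinders of Hästö and Ok [HO]. In earlier proofs, the gap condition excludes stopping cylinders on which $a$ oscillates too much.

We allow such cylinders. A fixed fraction of their energy lies where $|u|$, or the energy of the time slice, exceeds a power of the level (Section 4). Two separate estimates show that these sets carry polynomially little energy (Section 3).

Truncation was used to reach $q\le p+\alpha$ for the elliptic Lavrentiev problem in [BGS]. Parts (a) and (b) of Theorem 3 adapt Zhikov's example and its fractal versions [FMM, BDS].

## 2. Tools and a chain rule

We abbreviate $\mathcal A=\mathcal A(z,Du)$. Unless stated otherwise, the constants $c,C,m$ depend only on the data and may change from line to line.

Let $0\le\eta\le1$, $0<\kappa\le1$ and $\sigma\ge0$. Distinguishing whether $\sigma\le\kappa\eta|Du|$ gives
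$$\eta^{q-1}|\mathcal A|\sigma\le L\kappa\,\eta^qG+L\kappa^{1-q}H(z,\sigma).\tag{2.1}$$

Let $k\ge2$ and $0\le\delta\le ks/n$. The Poincaré and Gagliardo–Nirenberg inequalities on $B=B_\rho$ give
$$\int_B|v-(v)_B|^{k+\delta}\le C\rho^{k-n\delta/s}\|v\|_{L^s(B)}^\delta\int_B|Dv|^k.\tag{2.2}$$
For $1\le\rho\le4$ it follows that
$$\int_B|v|^{k+\delta}\le C\|v\|_{L^s(B)}^\delta\int_B(|Dv|^k+|v|^k).\tag{2.3}$$

We use the *iteration lemma* [G, Lemma 6.1]. If $f\ge0$ is bounded and $f(r_1)\le\frac12f(r_2)+A_1(r_2-r_1)^{-\beta}+A_2$ for $r\le r_1<r_2\le R$, then $f(r)\le C(\beta)(A_1(R-r)^{-\beta}+A_2)$.

Finally, let $P$ be a cylinder, or a ball in a time slice, on which $a\ge a(z)-Ch^\alpha$. For $f\ge0$, Jensen's inequality gives
$$0\le\sigma\le C(f)_P\ \text{ and }\ h^\alpha\sigma^{q-p}\le C\quad\Longrightarrow\quad H(z,\sigma)\le C'\big(H(\cdot,f)\big)_P.\tag{2.4}$$

Fix an even function $0\le\psi\in C_c^\infty(B_1)$ with integral one. We write $f_h$ for the spatial convolution of $f$ with $h^{-n}\psi(\cdot/h)$.

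**Lemma 2.1.** *Let $q-p\le\alpha\max\{1,p/(n+\ell)\}$. For every $F\in C_c^2(\mathbb R^N)$ and every compactly supported Lipschitz function $\phi$,*
$$\iint F(u)\,\partial_t\phi=\iint\mathcal A:D\big(\phi F'(u)\big).\tag{2.5}$$
*If $H(\cdot,|u|)\in L^1_{\rm loc}$, this holds for every $F\in C^2$ with bounded Hessian.*

*Proof.* We combine the convexity argument of [AL] with a commutator estimate. By linearity we may assume $\phi\ge0$. First let $F\in C^2$ be convex with $F'$ and $F''$ bounded. Then $w=\phi F'(u)$ is bounded and compactly supported, and $H(\cdot,|Dw|)\in L^1$. In this proof constants may depend on $u,F,\phi$, but not on $h$.

Put $P_h(z)=B_h(x)\times(t-h^\ell,t+h^\ell)$. Suppose that a family of functions satisfies
$$0\le\sigma_h(z)\le C\min\{h^{-1},(|Dw|)_{P_{2h}(z)}\}.\tag{2.6}$$
Hölder's inequality also gives $\sigma_h\le Ch^{-(n+\ell)/p}$, so $h^\alpha\sigma_h^{q-p}\le C$. By (2.4), $H(z,\sigma_h)\le C(H(\cdot,|Dw|))_{P_{2h}(z)}$, and the right side converges in $L^1$ as $h\to0$. By (2.1), the family $|\mathcal A|\sigma_h$ is therefore equi-integrable.

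Let $\tau=\pm h^\ell$ and $\Delta_\tau f=(f(\cdot,t+\tau)-f(\cdot,t))/\tau$. Test (1.1) with the Lipschitz function
$$\varphi^h(x,t)=\int_0^1w_h(x,t-\sigma\tau)\,d\sigma.$$
We have $D\varphi^h\to Dw$ in $L^p$, and $|D\varphi^h|$ satisfies (2.6). Vitali's convergence theorem gives
$$\iint\Delta_\tau u\cdot w_h=-\iint\mathcal A:D\varphi^h\longrightarrow-\iint\mathcal A:Dw.\tag{2.7}$$

We claim that $w_h$ may be replaced by $w$ on the left. Since $\psi$ is even and $Dw\in L^2$, the functions $d^h=|w-w_h|/h$ tend to $0$ in $L^2$. Locally $\|u-u_h\|_2\le Ch$, so
$$\iint|\Delta_\tau(u-u_h)|\,|w-w_h|\le Ch^{2-\ell}\|d^h\|_2\to0.$$
The equation gives $|\Delta_\tau u_h(z)|\le Ch^{-1}(|\mathcal A|)_{P_h(z)}$. By Fubini's theorem,
$$\iint|\Delta_\tau u_h|\,|w-w_h|\le C\iint|\mathcal A|\sigma_h,\qquad\sigma_h(z):=(d^h)_{P_h(z)}.$$
This $\sigma_h$ satisfies (2.6) and tends to $0$ in $L^2$. The last integral therefore tends to $0$, which proves the claim.

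By convexity, $\phi\,\Delta_\tau F(u)\ge w\cdot\Delta_\tau u$ for $\tau>0$, and the reverse inequality holds for $\tau<0$. In both cases $\iint\phi\,\Delta_\tau F(u)\to-\iint F(u)\partial_t\phi$. Together with (2.7), this proves (2.5) for such $F$.

Every $F\in C_c^2$ is a difference of two such functions, because $F+M\sqrt{1+|y|^2}$ is convex for large $M$.

For the last assertion, apply (2.5) to $F_j=F\chi(\cdot/j)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. We have $|F_j''|\le C$, $|F_j'|\le C(1+|y|)$ and $|F_j|\le C(1+|y|^2)$. Since $|\mathcal A||u|\in L^1_{\rm loc}$, dominated convergence applies. ∎

If (2.5) holds for $F$, then for a Lipschitz cutoff $0\le\eta\le1$ and almost every $t_1$,
$$\int\eta^qF(u)\,dx\Big|_{t_1}+\iint_{t<t_1}\eta^q\mathcal A:D(F'(u))\le q\iint_{t<t_1}\eta^{q-1}\big(|D\eta||\mathcal A||F'(u)|+|\partial_t\eta||F(u)|\big).\tag{2.8}$$

## 3. Two weighted energy bounds

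In this section $Q_4\Subset\Omega_T$ is centred at the origin, after a translation, and $\mathcal E$ is as in (1.3) with $r=1$.

**Lemma 3.1.** *Let $q<q_s$. There is $\delta>0$ with the following property. Fix a time, radii $1\le r<R\le4$, and $v\in W^{1,p}(B_R)$ with $V:=\|v\|_{L^s(B_R)}<\infty$. Then*
$$\int_{B_r}H(z,|v|)|v|^\delta\,dx\le\frac{C(1+V)^{q+\delta}}{R-r}\Big(1+\int_{B_R}H(z,|Dv|)\,dx\Big).\tag{3.1}$$
*If $q<p+s(p+\alpha)/n$, then also*
$$\int_{B_r}H(z,|v|)|v|^\delta\,dx\le\frac{CV^\delta(1+V)^{q-p}}{R-r}\int_{B_R}\big(H(z,|Dv|)+|v|^p\big)\,dx.\tag{3.2}$$

*Proof.* Let $0<\delta\le sp/n$, and put
$$\kappa=\min\{q-p,s\alpha/n\},\qquad k=q+\delta-\kappa=\max\{p,q-s\alpha/n\}+\delta.$$
For $x\in B_r$ with $a(x)>0$, consider the ball centred at $x$ with radius $\frac14(R-r)(a(x)/2K)^{1/\alpha}$. It lies in $B_R$, and $|a-a(x)|\le a(x)/2$ on it. By Besicovitch's theorem, countably many of these balls $B^i$ cover $B_r\cap\{a>0\}$ with bounded overlap. Denote their radii by $\rho_i$, and put $v_i=(v)_{B^i}$.

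By (2.2),
$$\int_{B^i}a|v-v_i|^{q+\delta}\le CV^\delta\int_{B^i}a|Dv|^q.$$
On $B^i$ we have $a\le C(R-r)^{-\alpha}\rho_i^\alpha$, and $|v_i|\le C\rho_i^{-n/s}V$. Since $n\kappa/s\le\alpha$, Jensen's inequality gives
$$\int_{B^i}a|v_i|^{q+\delta}\le C(R-r)^{-\alpha}V^\kappa\int_{B^i}|v|^k.$$
Sum over $i$, and use (2.3) for $\int|v|^{p+\delta}$. This yields
$$\int_{B_r}H(z,|v|)|v|^\delta\le CV^\delta\int_{B_R}\big(H(z,|Dv|)+|v|^p\big)+\frac{CV^\kappa}{R-r}\int_{B_R}|v|^k.$$

If $q<p+s(p+\alpha)/n$, choose $\delta$ so small that $k\le p+sp/n$. Then (2.3) gives $\int|v|^k\le CV^{k-p}\int(|Dv|^p+|v|^p)$, and (3.2) follows.

Otherwise $\kappa=s\alpha/n$ and $q<s+s\alpha/n$. Choose $\delta$ so small that $k\le s$. Then $\int|v|^k\le CV^k$.

In both cases (3.1) follows from $\int|v|^p\le C\int|Dv|^p+CV^p$. ∎

**Lemma 3.2 (large values of $u$).** *Under (A), there is $\delta_1>0$, depending only on the data, such that*
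$$\iint_{Q_2}G|u|^{\delta_1}\le C\mathcal E^m.$$

*Proof.* Lemma 3.1, applied on rescaled cylinders, shows that $H(\cdot,|u|)\in L^1_{\rm loc}$. Let $\delta_1=\min\{\delta,\nu/(2L)\}$. For $j\ge1$ define
$$f_j(\sigma)=\Big(\frac{1+\sigma^2}{1+\sigma^2/j}\Big)^{\delta_1/2},\qquad F(y)=\int_0^{|y|}\sigma f_j(\sigma)\,d\sigma.$$
The function $f_j$ is bounded, and $0\le\sigma f_j'\le\delta_1f_j$. Thus $F''$ is bounded, $F'(y)=f_j(|y|)y$, and $0\le F(y)\le f_j(|y|)|y|^2$. Moreover,
$$\mathcal A:D(F'(u))\ge(\nu-L\delta_1)f_j(|u|)G\ge\tfrac\nu2f_j(|u|)G.$$
Use (2.8) with a cutoff between $Q_2$ and $Q_3$, and absorb by (2.1). Then (3.1) gives
$$\iint_{Q_2}f_j(|u|)G\le C\iint_{Q_3}f_j(|u|)\big(H(z,|u|)+|u|^2\big)\le C\iint_{Q_3}\big(1+H(z,|u|)|u|^\delta\big)\le C\mathcal E^m.$$
Let $j\to\infty$. ∎

**Lemma 3.3 (time slices with large energy).** *Under (B), there is $\delta_1>0$, depending only on the data, such that*
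$$\int_{-4}^4\Big(\int_{B_2}G\,dx\Big)^{1+\delta_1}dt\le C\mathcal E^m.$$
*If $q=p+\alpha p/(n+\ell)$, the integral is finite for some $\delta_1>0$ that also depends on $\mathcal E$.*

*Proof.* Let $\eta(x)$ be a cutoff between $B_2$ and $B_3$. Put
$$E(t)=\int\eta^qG\,dx,\qquad Y(t)=\int_{B_4}(1+|u|^q)\,dx.$$
Since $q<p+2p/n$, inequality (2.3) gives $\int_{-16}^{16}Y^{1+\delta}\le C\mathcal E^m$ for some $\delta>0$. It also gives $u\in L^q_{\rm loc}$, so (2.5) holds for $F=|y|^2/2$.

We claim that every interval $I$ with $3I\subset(-16,16)$ satisfies
$$(E)_I\le C\big((E^{1/2})_{3I}\big)^2+C(Y+\mathcal E^m)_{3I}.\tag{3.3}$$
Write $|I|=h^\ell$, and define $h_1$ by
$$h_1^\alpha\big(\mathcal Eh_1^{-n-\ell}\big)^{(q-p)/p}=1.$$
By (B), $h_1$ is a negative power of $\mathcal E$, so $h_1\le1$. If $h>h_1$, then $(E)_I\le C\mathcal Eh_1^{-\ell}$ and (3.3) holds. Assume now that $h\le h_1$.

By Chebyshev's inequality, the left third of $3I$ contains a Lebesgue point $t_*$ of $t\mapsto u(t)\in L^2(B_4)$ such that
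$$E(t_*)^{1/2}\le C(E^{1/2})_{3I},\qquad Y(t_*)\le C(Y)_{3I},\qquad\int_{B_4}G(x,t_*)\,dx\le C\mathcal Eh^{-\ell}.$$
Set $\bar u=u_h(\cdot,t_*)$ on $B_3$. Then $|D\bar u|^p\le C\mathcal Eh^{-n-\ell}$, and hence
$$h^\alpha|D\bar u|^{q-p}\le C.\tag{3.4}$$
For $t\in3I$, conditions (1.2) and (2.4) give
$$H((x,t),|D\bar u(x)|)\le C\big(G(\cdot,t_*)\big)_{B_h(x)}.$$
We also have $\eta(x)\le\eta(x')+Ch$ when $|x-x'|\le h$. Fubini's theorem and the usual estimate for the mollification error now yield
$$\int\eta^qH((x,t),|D\bar u|)\,dx+h^{-2}\int\eta^q|u(t_*)-\bar u|^2\,dx\le C\int_{B_4}(\eta+h)^q(1+G(x,t_*))\,dx\le C(E(t_*)+\mathcal E).$$
The last step uses $h^q\le h^\ell$.

Combine (2.5) for $F=|y|^2/2$ with the weak formulation tested against $\eta^q\bar u$. For almost every $t_1>t_*$,
$$\frac12\int\eta^q|u-\bar u|^2\,dx\,\Big|_{t_*}^{t_1}+\int_{t_*}^{t_1}\!\!\int\mathcal A:D\big(\eta^q(u-\bar u)\big)=0.$$
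Take $t_1$ in the right third of $3I$ and absorb by (2.1). Since $\int_{B_3}|\bar u|^q\le Y(t_*)$, we obtain
$$\int_IE\le C(h^2+h^\ell)(E(t_*)+\mathcal E)+Ch^\ell Y(t_*)+C\int_{3I}Y.$$
As $h^2\le h^\ell$, this proves (3.3).

Gehring's lemma [G, Section 6.4], applied in the time variable, turns (3.3) into
$$\int_{-4}^4E^{1+\delta_1}\le C\Big(\int_{-16}^{16}E\Big)^{1+\delta_1}+C\int_{-16}^{16}(Y+\mathcal E^m)^{1+\delta_1}.$$
Here $\delta_1\in(0,\delta)$ depends only on $\delta$ and the constant in (3.3). This proves the first assertion.

At the endpoint take $h_1=1$. Then (3.4) holds with a constant depending on $\mathcal E$, and the rest of the proof is unchanged. ∎

## 4. A reverse Hölder inequality with a weighted remainder

Put $\gamma=(q-p)/\alpha$ and fix $Q_{2r}\Subset\Omega_T$. We consider three cases, each with a weight $W$.

* **(I)** $\gamma<1$ and $W=(1+K)|u|^{q/(1-\gamma)}$. Here we set $U=1$.
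* **(II)** $\gamma\le p/(n+\ell)$ and $W=W(t)=\big(\int_{B_{2r}}G(x,t)\,dx\big)^{p/(p-n\gamma)}$.
* **(III)** $\gamma=1$, $|u|\le U$ on $Q_{2r}$ for some $U\ge1$, and $W=0$.

In case (III), constants may also depend on $U$.

**Proposition 4.1.** *In each case there are $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*
$$(G^{1+\varepsilon})_{Q_r}\le C\big(1+(G)_{Q_{2r}}\big)^{1+\varepsilon q/2}+C(GW^\varepsilon)_{Q_{2r}}.$$

For bounded $u$ and $q\le p+\alpha$, this reduces to the inequality of [KO1, Theorem 1.1].

*Proof.* For $\Lambda\ge1+K$, define $\lambda(z)$ by $H(z,\lambda(z))=\Lambda$. Then
$$1\le(\Lambda/(1+K))^{1/q}\le\lambda(z)\le\Lambda^{1/p}.$$
For $z=(x,t)$ let
$$Z_\rho(z)=B_\rho(x)\times\Big(t-\frac{\lambda(z)^2\rho^2}\Lambda,\ t+\frac{\lambda(z)^2\rho^2}\Lambda\Big)\subset Q_\rho(z).$$
We call $\vartheta=\rho\lambda(z)^\gamma$ the *size* of this cylinder.

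**Step 1: geometry.** Suppose that $Z_\rho(z)$ and $Z_{\rho'}(z')$ intersect and have size at most $A$. Then $\lambda=\lambda(z)$ and $\lambda'=\lambda(z')$ are comparable, with a constant depending on $A$.

To see this, assume $\lambda\le\lambda'$. Both radii are at most $A\lambda^{-\gamma}$, so $a(z)\le a(z')+C_A\lambda^{p-q}$. Hence
$$\Lambda=H(z,\lambda)\le C_AH(z',\lambda)\le C_A(\lambda/\lambda')^p\Lambda.$$

Consequently there is $M(A)\ge1$ such that, for any two such cylinders, $\rho'\le2\rho$ implies $Z_{\rho'}(z')\subset Z_{M(A)\rho}(z)$. Vitali's argument therefore applies. Every family of cylinders of size at most $A$ has a countable disjoint subfamily whose $M(A)$-fold enlargements cover its union.

**Step 2: rescaling and truncation.** Fix $Z_\rho(z_1)$, of size $\vartheta$, and write $\lambda=\lambda(z_1)$. Change variables so that $Z_{j\rho}(z_1)$ becomes the cylinder $Q_j$ centred at $0$. We use only those $j\le4$ for which $Z_{j\rho}(z_1)\subset Q_{2r}$. Set
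$$\tilde u=\frac u{\lambda\rho},\quad\tilde{\mathcal A}=\frac{\lambda\mathcal A}\Lambda,\quad\mu=\frac{\lambda^p}\Lambda,\quad b=\frac{a\lambda^q}\Lambda,\quad\tilde H(\sigma)=\mu\sigma^p+b\sigma^q,\quad g=\frac G\Lambda.$$
Then $\partial_t\tilde u=\operatorname{div}\tilde{\mathcal A}$ and $g=\tilde H(|D\tilde u|)$. The structure conditions, (2.1) and Lemma 2.1 carry over with $\tilde H$ in place of $H$. By (1.2),
$$\mu+b(0)=1,\qquad\operatorname{osc}b\le C\mu\rho^\alpha\lambda^{q-p}=C\mu\vartheta^\alpha.\tag{4.1}$$

Fix $\Theta\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ with $|\Theta|\le2$ and $\Theta(y)=y$ for $|y|\le1$. In cases (I) and (III) put
$$\omega=U/\vartheta,\qquad v=\omega\,\Theta(\tilde u/\omega),\qquad e=g\,\mathbf 1_{\{|\tilde u|>\omega\}}.$$
In case (II) put $v=\tilde u$ and $e=0$.

In case (III) we also have $e=0$. In case (I), the inequality $|\tilde u|>\omega$ means $|u|>\lambda^{1-\gamma}$, which implies $W>\Lambda$. Thus in all cases
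$$e\le g\,\mathbf 1_{\{W>\Lambda\}}.\tag{4.2}$$
Lemma 2.1, applied to each component of the truncation, gives
$$\partial_tv=\operatorname{div}\mathcal B+f,\qquad|\mathcal B|\le C|\tilde{\mathcal A}|,\quad|f|\le C\vartheta e,\quad|Dv|\le C|D\tilde u|.\tag{4.3}$$

Let $\xi\in\mathbb R^N$, with $|\xi|\le2\omega$ in cases (I) and (III). For $j=1,2$ we have
$$\sup_{|t|<j^2}\int_{B_j}|v-\xi|^2+\iint_{Q_j}g\le C\iint_{Q_{2j}}\big(\tilde H(|v-\xi|)+|v-\xi|^2+e\big),\tag{4.4}$$
with $C$ independent of $\vartheta$.

To prove this in cases (I) and (III), take $F(y)=\frac12|\omega\Theta(y/\omega)-\xi|^2$. It is constant outside a compact set, $|F''|\le C$, and $F''$ is the identity on $\{|y|\le\omega\}$. Therefore
$$\tilde{\mathcal A}:D(F'(\tilde u))\ge\nu g-Ce,\qquad|F'(\tilde u)|\le C|v-\xi|.$$
Now (2.8) and (2.1) give (4.4). In case (II) take $F(y)=\frac12|y-\xi|^2$. This is admissible because $q<p+2p/n$, so that $u\in L^q_{\rm loc}$ by (2.3).

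**Step 3: large cylinders.** *There is $A\ge1$ such that, if $\vartheta\ge A$, $Z_{2\rho}\subset Q_{2r}$ and $(G)_{Z_\rho}\ge\Lambda$, then*
$$\iint_{Z_\rho}G\le C\iint_{Z_{2\rho}\cap\{W>\Lambda\}}G.\tag{4.5}$$

In cases (I) and (III), let $\vartheta\ge2U$. Then $|v|\le2U/\vartheta\le1$ and $b\le1+C\vartheta^\alpha$. Inequality (4.4) with $\xi=0$ gives
$$(g)_{Q_1}\le CU^2\vartheta^{\alpha-2}+C\iint_{Q_2}e.$$
For large $A$, the first term on the right is at most $\frac12\le\frac12(g)_{Q_1}$. Then (4.2) gives (4.5).

In case (II), the definition of $W$ gives
$$\big(G\mathbf 1_{\{W\le\Lambda\}}\big)_{Z_\rho}\le C\rho^{-n}\Lambda^{1-n\gamma/p}\le C\vartheta^{-n}\Lambda.$$
This is at most $\Lambda/2$ for large $A$, and (4.5) follows again. We now fix $A$.

**Step 4: small cylinders.** Let $\theta=1-1/q$. *There is $c_1\in(0,1)$ such that, if $\vartheta\le A$, $Z_{4\rho}\subset Q_{2r}$ and $(G)_{Z_{4\rho}}\le\Lambda\le(G)_{Z_\rho}$, then*
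$$\Lambda|Z_{4\rho}|\le C\iint_{Z_{4\rho}}\Big(\Lambda^{1-\theta}G^\theta\mathbf 1_{\{G>c_1\Lambda\}}+G\mathbf 1_{\{W>\Lambda\}}\Big).\tag{4.6}$$

Let $b_-=\inf_{Q_4}b$ and $\Phi(\sigma)=\mu\sigma^p+b_-\sigma^q$. By (4.1), $b\le C$ and $c\le\mu+b_-\le1$. In particular, $\Phi(\sigma)\ge c\min\{\sigma^p,\sigma^q\}$. Since $2\le p<q$, it follows that
$$|Dv|+|\mathcal B|\le C(g^{1/q}+g^\theta).$$
Put
$$J=\iint_{Q_4}(g^{1/q}+g^\theta+e).$$
The assumption $(g)_{Q_4}\le1$ gives $J\le C$. We will show that $J\ge c$.

Let $\bar v(t)=\int v(\cdot,t)\psi\,dx$, let $\xi$ be the mean of $\bar v$ over $(-1,1)$, and set $w=v-\xi$. This $\xi$ is admissible in (4.4). By (4.3), $|\bar v(t)-\xi|\le CJ$ for almost every $|t|<16$. Poincaré's inequality on each time slice then gives
$$\iint_{Q_4}|w|\le CJ,\qquad\iint_{Q_4}\big(\Phi(|w|)+\Phi(|Dw|)+|w|^p+|Dw|^p\big)\le C.\tag{4.7}$$
We claim that, for some $\delta>0$,
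$$\iint_{Q_2}\big(\tilde H(|w|)+|w|^2\big)|w|^\delta\le C.\tag{4.8}$$

*Cases (I) and (III).* Here $|w|\le4U/\vartheta$, $q-p\le\alpha$ and $\vartheta\le A$. By (4.1),
$$\tilde H(|w|)\le\Phi(|w|)+C\mu\vartheta^\alpha(4U/\vartheta)^{q-p}|w|^p\le C\Phi(|w|).$$
Thus (4.4) with $j=2$ and (4.7) give $\sup_{|t|<4}\int_{B_2}|w|^2\le C$. Apply (2.3) with $s=2$, $\delta=2p/n$ and $k=p,q$. Multiply the two inequalities by $\mu$ and $b_-$ respectively, omitting the second if $b_-=0$. Integrating in time gives $\iint_{Q_2}\Phi(|w|)|w|^\delta\le C$, which implies (4.8).

*Case (II).* For $2\le R\le4$ let $S(R)=\sup_{|t|<R^2}\int_{B_R}|w|^2$, which is finite. By (2.3) and (4.7),
$$\iint_{Q_R}|w|^k\le C(1+S(R))^{(k-p)/2}\qquad\text{for }p\le k\le p+2p/n.\tag{4.9}$$
Also $\|\tilde{\mathcal A}\|_{L^{q/(q-1)}(Q_4)}\le C$. Use (2.8) with $F=\frac12|y-\xi|^2$, followed by Hölder's inequality and (4.9) with $k=q$. For $2\le R_1<R_2\le4$ this gives
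$$S(R_1)\le\frac{C(1+\|w\|_{L^q(Q_{R_2})})}{R_2-R_1}\le\frac{C(1+S(R_2))^{1/2}}{R_2-R_1}\le\frac12S(R_2)+\frac C{(R_2-R_1)^2}.$$
The iteration lemma yields $S(2)\le C$. Then (4.9) gives (4.8) with $\delta=p+2p/n-q$.

In all cases, apply (4.4) with $j=1$ and split $Q_2$ according to whether $|w|\le R$, where $R\ge1$. By (4.7) and (4.8),
$$|Q_1|\le\iint_{Q_1}g\le CR^{q-1}J+CR^{-\delta}.$$
Choosing $R$ large shows that $J\ge c$.

The set $\{g\le c_1\}$ contributes at most $2|Q_4|c_1^{1/q}$ to the first two terms of $J$, and this is at most $c/2$ for small $c_1$. On $\{g>c_1\}$ we have $g^{1/q}\le Cg^\theta$. Using (4.2) and scaling back proves (4.6).

**Step 5: covering.** Let $M=M(4A)$, let $r\le r_1<r_2\le2r$, and put $d=r_2-r_1$. Consider levels
$$\Lambda\ge\Lambda_1:=C_1\Big[(r/d)^{n+2}\big(1+(G)_{Q_{2r}}\big)\Big]^{q/2}.$$
For $z\in Q_{r_1}$ and $\rho\le d$ we have $Z_\rho(z)\subset Q_{r_2}$. If $C_1\ge1+K$ is large enough, then for $d/(4M)\le\rho\le d$,
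$$(G)_{Z_\rho(z)}\le\frac\Lambda{\lambda(z)^2}\Big(\frac{2r}\rho\Big)^{n+2}(G)_{Q_{2r}}<\Lambda.$$

For almost every $z\in Q_{r_1}\cap\{G>\Lambda\}$, the parabolic Lebesgue differentiation theorem gives $(G)_{Z_\rho(z)}>\Lambda$ for small $\rho$. Let $\rho_z$ be the largest radius
$$\rho\le\min\{d,\ 4MA\lambda(z)^{-\gamma}\}$$
with $(G)_{Z_\rho(z)}\ge\Lambda$. Then $\rho_z<d/(4M)$. Call $z$ *small* if $Z_{\rho_z}(z)$ has size at most $A$, and *large* otherwise.

For a small point, maximality shows that the means of $G$ over $Z_{4\rho_z}(z)$ and $Z_{4M\rho_z}(z)$ are less than $\Lambda$. By Step 1, choose disjoint cylinders $Z_{4\rho_i}(z_i)$, where $\rho_i=\rho_{z_i}$, whose $M$-fold enlargements cover the small points. The integral of $G$ over the union of the enlargements is at most $C\sum_i\Lambda|Z_{4\rho_i}(z_i)|$. Inequality (4.6) applies to each term.

For the large points, apply Step 1 to the cylinders of size exactly $A/M$ centred at them. We obtain disjoint cylinders $Z^i$, centred at large points $z_i$, whose $M$-fold enlargements cover all large points. These enlargements lie in $Z_{\rho_i}(z_i)$, to which (4.5) applies.

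The cylinders $Z_{2\rho_i}(z_i)$ have bounded overlap. Indeed, their sizes lie in $[2A,8MA]$. By Step 1, those containing a given point have comparable radii and heights. Each contains its own $Z^i$, which occupies a fixed fraction of it, and the $Z^i$ are disjoint. Comparing volumes bounds their number.

Summing (4.6) and (4.5) over the two families gives
$$\iint_{Q_{r_1}\cap\{G>\Lambda\}}G\le C\Lambda^{1-\theta}\iint_{Q_{r_2}\cap\{G>c_1\Lambda\}}G^\theta+C\iint_{Q_{2r}\cap\{W>\Lambda\}}G.\tag{4.10}$$

**Step 6: integration.** Let $G_k=\min\{G,k\}$ and $0<\varepsilon\le1$. Multiply (4.10) by $\varepsilon\Lambda^{\varepsilon-1}$ and integrate over $\Lambda_1<\Lambda<k$. Fubini's theorem and the inequality $G^\theta G_k^{1-\theta+\varepsilon}\le GG_k^\varepsilon$ give
$$\iint_{Q_{r_1}}GG_k^\varepsilon\le C\varepsilon\iint_{Q_{r_2}}GG_k^\varepsilon+\Lambda_1^\varepsilon\iint_{Q_{2r}}G+C\iint_{Q_{2r}}GW^\varepsilon.$$
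For $k\le\Lambda_1$ this inequality is trivial. Choose $\varepsilon_0$ with $C\varepsilon_0\le\frac12$, apply the iteration lemma, and let $k\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* For $r\le1$, the map $r^{-1}u(x_0+rx,t_0+r^2t)$ solves a system with the same data. We may therefore assume $r=1$.

Under (A), use case (I) of Proposition 4.1 with $\varepsilon q/(1-\gamma)\le\delta_1$. Lemma 3.2 gives $\iint_{Q_2}GW^\varepsilon\le C\mathcal E^m$.

Under (B), use case (II) with $\varepsilon p/(p-n\gamma)\le\delta_1$. Lemma 3.3 gives the same bound. In both cases (1.3) follows. ∎

*Proof of Theorem 2.* Part (b) follows from case (II) together with the endpoint statement of Lemma 3.3, and from case (III).

For (a) we use De Giorgi's iteration. Rescale so that $Q_4\Subset\Omega_T$. By Lemma 3.1, $H(\cdot,|u|)\in L^1_{\rm loc}$. For $k\ge1$ and $j\ge0$ set
$$r_j=1+2^{-j},\qquad r_j'=\tfrac12(r_j+r_{j+1}),\qquad k_j=k(2-2^{-j}),$$
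$$v_j=(u-k_j)_+,\qquad Y_j=\iint_{Q_{r_j}}\big(H(z,v_j)+v_j^2\big).$$
Constants may now depend on $u$, but not on $j$ or $k$.

Apply (2.8) to $C^2$ functions that vanish on $(-\infty,k_j]$ and whose nonnegative second derivatives increase to $\mathbf 1_{(k_j,\infty)}$. Pass to the limit and absorb by (2.1). This gives
$$\sup_{|t|<(r_j')^2}\int_{B_{r_j'}}v_j^2+\iint_{Q_{r_j'}}H(z,|Dv_j|)\le C^{j+1}Y_j.$$

If $s=2$, let $s'=2$. Otherwise choose $s'\in[2,s)$ with $q<p+s'(p+\alpha)/n$. Interpolating between $L^2$ and $L^s$, we find $\beta>0$ such that
$$\sup_{|t|<(r_j')^2}\|v_j(t)\|_{L^{s'}(B_{r_j'})}\le\min\{C,\ C^{j+1}Y_j^\beta\}.$$
On $\{v_{j+1}>0\}$ we have $v_j\ge2^{-j-1}$. Hence (3.2), with $s'$ in place of $s$, gives
$$Y_{j+1}\le C^{j+1}\iint_{Q_{r_{j+1}}}H(z,v_j)v_j^\delta\le C^{j+1}Y_j^{1+\beta\delta}.$$
By dominated convergence, $Y_0\to0$ as $k\to\infty$. For large $k$ the recursion therefore forces $Y_j\to0$, so $u\le2k$ on $Q_1$. The same argument applies to $-u$. ∎

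## 6. Proof of Theorem 3

Write $x=(x',x_n)$, and let $B'$ denote balls in $\mathbb R^{n-1}$.

**(a)** Let $d=n-p\in(0,n-1)$ and $l_j=2^{-(n-1)j/d}(j+1)^{-2/d}$. Then $l_0=1$ and $c\le l_{j+1}/l_j<\frac12$. Let $\Sigma\subset[0,1]^{n-1}$ be the corner Cantor set whose $j$-th generation consists of
$$2^{(n-1)j}=l_j^{-d}(j+1)^{-2}$$
cubes of side $l_j$. Its natural probability measure $\mathfrak m$ satisfies $\mathfrak m(B'_\rho)\le C_\kappa\rho^{d-\kappa}$ for all $\kappa>0$ and $\rho\le1$.

On $\Omega=(-2,3)^{n-1}\times(-1,1)$ define
$$\varrho(x')=\operatorname{dist}(x',\Sigma),\qquad a=(|x_n|-\varrho)_+^\alpha,\qquad u_*=\frac{x_n}{\max\{|x_n|,\varrho\}}.$$
Then $Du_*=0$ on $\{a>0\}$, and $|Du_*|\le C/\operatorname{dist}(x,\Sigma\times\{0\})$. Therefore
$$\int_\Omega|Du_*|^p\le C+C\sum_j2^{(n-1)j}l_j^{n-p}=C+C\sum_j(j+1)^{-2}<\infty.$$
Almost every coordinate line misses $\Sigma\times\{0\}$, so $u_*\in W^{1,p}(\Omega)$.

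For $M\ge1$, let $u$ minimize $\int(\frac1p|Du|^p+\frac aq|Du|^q)$ in $Mu_*+W_0^{1,p}(\Omega)$. It is a stationary weak solution. Truncation gives $|u|\le M$, and comparison with $Mu_*$ gives $\int G\le CM^p$.

For $0<|\sigma|\le1$ put
$$\beta(x',\sigma)=\frac{\mathfrak m(B'_{|\sigma|/2}(x'))}{|B'_{|\sigma|/2}|},\qquad\Gamma(\sigma)=\int u(x',\sigma)\beta(x',\sigma)\,dx'=\int_\Sigma\big(u(\cdot,\sigma)\big)_{B'_{|\sigma|/2}(y)}\,d\mathfrak m(y).$$
We have $\int\beta\,dx'=1$ and $\beta\le C_\kappa|\sigma|^{1-p-\kappa}$. Where $\beta>0$, we have $a\ge(|\sigma|/2)^\alpha$.

The function $\Gamma$ is absolutely continuous away from $0$, with $\Gamma(\pm1)=\pm M$ and $|\Gamma'|\le2\int|Du|\beta\,dx'$. For a fixed $\kappa<q-p-\alpha$, Hölder's inequality gives
$$\int_{0<|\sigma|<1}|\Gamma'|\le C\Big(\int a|Du|^q\Big)^{1/q}\Big(\int_0^1\sigma^{-\frac{p-1+\alpha+\kappa}{q-1}}d\sigma\Big)^{1-1/q}\le CM^{p/q}.\tag{6.1}$$
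Fix $M$ so large that the right side is at most $M$. Then, for $0<\sigma<1$, any $k>p$ and any $\kappa>0$,
$$M\le\Gamma(\sigma)-\Gamma(-\sigma)\le\int_{|x_n|<\sigma}|Du(x)|\,\beta(x',\sigma)\,dx\le C_\kappa\,\sigma^{(k-p-\kappa)/k}\|Du\|_{L^k(S_\sigma)},\tag{6.2}$$
where $S_\sigma=\{\operatorname{dist}(x',\Sigma)<\sigma/2,\ |x_n|<\sigma\}$. Take $\kappa<k-p$ and let $\sigma\to0$. This shows that $Du\notin L^k_{\rm loc}$.

**(b)** Repeat the construction with $\Sigma=\{0\}$, $\kappa=0$ and $\varrho(x')=|x'|+h$, where $h$ is small. Now $\int G\le CM^n\log(1/h)$. For $|\sigma|\ge4h$ we have $a\ge(|\sigma|/4)^\alpha$ where $\beta>0$. As in (6.1),
$$\int_{4h<|\sigma|<1}|\Gamma'|\le C\big(M^n\log(1/h)\big)^{1/q}.$$
This is at most $M$ if $M=C'(\log(1/h))^{1/(q-n)}$ with $C'$ large. Then (6.2) with $\sigma=4h$ gives
$$\int_{B_{5h}}|Du|^k\ge ch^{n-k}\qquad\text{for every }k>n.$$
On a fixed cylinder around the origin, $\mathcal E$ grows only like a power of $\log(1/h)$. Hence (1.3) fails as $h\to0$.

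**(c)** The hypothesis implies $(q-2)(n-1)>2\alpha$. We can therefore choose $\kappa$ with
$$\max\Big\{\frac{p+\alpha}{q-p},\ \frac{n-1+\alpha}q\Big\}<\kappa<\frac{n-1}2.$$
For small $h$ put $M=h^{-\kappa}$ and $\tau=M^{-q}h^{-(n-1+\alpha)}\le1$. Fix $\chi\in C_c^\infty(B_2')$ with $\chi=1$ on $B_1'$, and a nonzero $\zeta\in C_c^\infty(0,1)$. On $\Omega\times(-17,17)$, where $\Omega=(-5,5)^n$, set
$$a=(h-|x'|)_+^\alpha,\qquad\phi=M\chi(x'/h)\,x_n\,\zeta(t/\tau).$$

Let $u=\phi+w$ solve the model equation with $w=0$ on the parabolic boundary. Since $a$ is independent of time, such a solution is given by the standard Galerkin and monotonicity method [L, Chapter 2]. One works in the closure of $C_c^\infty(\Omega)$ under the norm $\|Dw\|_p+\|a^{1/q}Dw\|_q$, and the solution satisfies the energy inequality obtained by testing with $w$.

On $\{a>0\}$ we have $D\phi=M\zeta(t/\tau)e_n$. Since $a$ does not depend on $x_n$, the field $a|D\phi|^{q-2}D\phi$ is divergence free. Testing with $w$, and using strong monotonicity and Young's inequality, therefore gives
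$$\sup_t\|w\|_2^2+\iint H(z,|Dw|)\le C\iint|D\phi|^p+C\Big(\int\|\partial_t\phi\|_2\,dt\Big)^2\le C\big(M^{p-q}h^{-p-\alpha}+M^2h^{n-1}\big).$$
By the choice of $\kappa$, the right side tends to $0$ as $h\to0$.

The integral of $a|D\phi|^q$, over the whole cylinder or over $Q_1$, is comparable to $\tau M^qh^{n-1+\alpha}=1$. Also $\sup_t\|\phi\|_2^2\le CM^2h^{n-1}\to0$. Thus $\mathcal E$, with $s=2$ and $r=1$, stays bounded, while
$$\iint_{Q_1\cap\{|x'|<h\}}G\ge c.$$
Hölder's inequality now gives $\iint_{Q_1}G^{1+\varepsilon}\ge ch^{-(n-1)\varepsilon}\to\infty$ for every $\varepsilon>0$. ∎
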